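\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\setlist[enumerate]{label=(\roman*),leftmargin=2.3em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AS}{Amitsur--Small}
\newcommand{\Ann}{\operatorname{Ann}}

\title{A short proof of the classification of\\
centrally finite Amitsur--Small division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question of Amitsur and Small from 1978 led to the study of the division
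rings $D$ for which every maximal left ideal of $D[x_1,\ldots,x_n]$ meets each
$D[x_1,\ldots,x_k]$ in a maximal left ideal. Paran recently proved that the
centrally finite ones are the fields and the Hamilton quaternion algebras over
real closed fields, and that all other centrally finite division rings fail the
condition in two variables. We give a short proof of his theorem. A single
commutator computation turns any nonconstant central polynomial without a root
in a noncommutative $D$ into a counterexample in $D[x,y]$. The quaternionic case
follows by intersecting two subspaces of a simple module. No structure theory of
central simple algebras and no noncommutative Nullstellensatz is assumed.
\end{abstract}

\section{Introduction}

Consider a maximal left ideal $M$ of $D[x_1,\ldots,x_n]$, where $D$ is a
division ring and the variables are central. When $D$ is a field, the
Nullstellensatz implies that $M\cap D[x_1,\ldots,x_k]$ is maximal for each
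$k<n$. Amitsur and Small \cite{AmitsurSmall} extended the Nullstellensatz to
division rings in 1978, by showing that $M$ has finite codimension over $D$, but
they left open whether these contractions are still maximal.

The corresponding statement for semi-maximal left ideals is true, by work of
Robson and Small \cite{RobsonSmall}. For maximal ones, counterexamples were given
by Paran \cite{ParanProblem} and by Chapman and Paran \cite{ChapmanParan}, and the
division rings that admit none were named \emph{\AS{} rings}. By
\cite{ChapmanParan}, the real quaternions form such a ring, while division
algebras of degree three and quaternion division algebras over non-Pythagorean
fields do not. Chapman, Levin and Zaninelli \cite{CLZ} added the cyclic division
algebras of odd prime degree to the negative list. Paran \cite{Paran} then
settled the centrally finite case.

The purpose of this note is to give a simpler proof of his result.

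\begin{theorem}[Paran]\label{thm:main}
For a division ring $D$ that is finite-dimensional over its center $F$, the
following are equivalent:
\begin{enumerate}
\item $D$ is an \AS{} ring;
\item $D=F$, or else $F$ is real closed and $D\cong(-1,-1)_F$.
\end{enumerate}
Suppose in addition that $D\neq F$. Then each of left algebraic closedness and
right algebraic closedness of $D$ is equivalent to \textup{(i)} and \textup{(ii)},
and if \textup{(ii)} fails, then some maximal left ideal of $D[x,y]$ has a
nonmaximal contraction to $D[x]$.
\end{theorem}

As in \cite{Paran}, the necessity of (ii) is reduced to Baer's theorem on
division rings in which every nonconstant central polynomial has a root. In
\cite{Paran} the reduction goes through a separable maximal subfield, the
splitting of $D$ over it, and a further scalar extension. We make it in one step
(Proposition~\ref{prop:obstruction}). Suppose that $ab\neq ba$ and that
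$p\in F[y]$ is nonconstant with no root in $D$. Take a nonzero vector $v$ in a
simple $D[x,y]$-module with $xv=av$ and $pv=0$. Then $w=(y+b)v$ lies outside the
$D[x]$-submodule $Dv$, and yet
\[
(x-a)w=(ba-ab)v
\]
is a nonzero element of $Dv$. So $D[x]w$ is not simple, and the annihilator of
$w$ is a counterexample. The sufficiency of (ii) is obtained in \cite{Paran} from
the Niven--Jacobson theorem, a computation of centralizers, Aryapoor's central
Nullstellensatz \cite{Aryapoor} and a theorem of \cite{ChapmanParan}. We replace
all four by a dimension count (Proposition~\ref{prop:positive}), which also
reproves the Niven--Jacobson theorem. The classical proof of Baer's theorem is
included. Thus, beyond elementary algebra, we quote only Zariski's lemma and the
Artin--Schreier theory of real closed fields, both of which also underlie the
original proof.

Two ingredients of the obstruction come from earlier work. Left ideals generated
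by a polynomial in one variable and a linear polynomial in the other appear in
\cite{ParanProblem} and \cite[Proposition~2.3]{ChapmanParan}, and are used in
\cite{CLZ}. There the ideal itself is the counterexample, which requires control
of the factors of the first polynomial. The idea of annihilating a combination of
two independent vectors is that of \cite[Lemma~3.2]{Paran}, and our $w$ is
modeled on the vector in \cite[Example~5.1]{Paran}. The new point is that this
idea works directly over $D$, in any simple module containing a vector $v$ as
above. As a by-product, the obstruction applies to centrally infinite division
rings as well, although we do not classify the \AS{} rings among those.

Section~\ref{sec:prelim} collects the classical material. The obstruction is
proved in Section~\ref{sec:obstruction} and the quaternionic case in
Section~\ref{sec:quaternion}. Section~\ref{sec:classification} assembles the
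theorem and ends with an example.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules, and variables commute with each other and with the
coefficients. The letter $D$ always denotes a division ring, and $F$ its center.

\subsection{The \AS{} property}

\begin{definition}
We call $D$ an \emph{\AS{} ring} if $M\cap D[x_1,\ldots,x_k]$ is a maximal left
ideal of $D[x_1,\ldots,x_k]$ whenever $1\le k<n$ and $M$ is a maximal left ideal
of $D[x_1,\ldots,x_n]$.
\end{definition}

The maximal left ideals of a ring $R$ are the annihilators $\Ann_R(w)$ of the
nonzero vectors $w$ of simple $R$-modules. For a subring $R'\subseteq R$ we have
$R'/(\Ann_R(w)\cap R')\cong R'w$, so
\begin{equation}\label{eq:criterion}
\Ann_R(w)\cap R'\text{ is maximal in }R'
\iff R'w\text{ is a simple }R'\text{-module}.
\end{equation}

\subsection{Two theorems on fields}

For the following, see \cite[Proposition~7.9]{AM} and
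\cite[Chapter~11]{Jacobson}, respectively.

\begin{theorem}\label{thm:fields}
Let $L$ be a field.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Zariski)} If $\mathfrak m$ is a maximal ideal of
$L[x_1,\ldots,x_n]$, then $L[x_1,\ldots,x_n]/\mathfrak m$ is a finite extension
of $L$.
\item \textup{(Artin--Schreier)} $L$ is real closed if and only if its algebraic
closure is a proper finite extension of $L$. In that case $L$ has characteristic
zero, its algebraic closure is $L(\sqrt{-1})$, and for each $c\in L$ one of
$c,-c$ is a square in $L$.
\end{enumerate}
\end{theorem}

\subsection{Roots of polynomials}

An element $r\in D$ is a \emph{right root} of $f=\sum a_mx^m\in D[x]$ if
$\sum a_mr^m=0$, and a \emph{left root} if $\sum r^ma_m=0$. For $f\in F[x]$ the
two notions agree, and we speak of a \emph{root}. If all nonconstant polynomials
in $D[x]$ have right (left) roots, then $D$ is \emph{right \textup{(}left\textup{)}
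algebraically closed}.

Suppose that a vector $v$ of a $D[x]$-module satisfies $xv=rv$ with $r\in D$.
Since $x$ is central, induction gives $x^mv=r^mv$, and therefore
\begin{equation}\label{eq:eval}
\Bigl(\sum a_mx^m\Bigr)v=\Bigl(\sum a_mr^m\Bigr)v.
\end{equation}
In particular, if $v\ne0$ and $fv=0$, then $r$ is a right root of $f$.

\subsection{Quaternion algebras and Baer's theorem}

The algebra $(-1,-1)_F$ has the $F$-basis $1,i,j,ij$, with $i^2=j^2=-1$ and
$ji=-ij$. Quaternionic conjugation $d\mapsto\overline d$ is an anti-automorphism
of it whose square is the identity.

The next theorem is due to Baer; see \cite{Niven} and \cite[Section~16]{Lam}. We
recall the standard proof, whose second half is the usual proof of Frobenius'
theorem, as in \cite{Palais}.

\begin{theorem}[Baer]\label{thm:baer}
Suppose that $1<\dim_FD<\infty$ and that each nonconstant polynomial over $F$ has
a root in $D$. Then $F$ is real closed and $D\cong(-1,-1)_F$.
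\end{theorem}

\begin{proof}
Irreducible polynomials over $F$ have roots in $D$, so their degrees are at most
$\dim_FD$. It follows that $F$ is perfect: if $F$ had characteristic $\ell>0$ and
$c\in F$ were not an $\ell$th power, then $x^{\ell^e}-c$ would be irreducible for
all $e$. By the primitive element theorem, all finite extensions of $F$ have
degree at most $\dim_FD$, and one of largest degree is an algebraic closure. It
differs from $F$, because any element of $D\setminus F$ generates a proper finite
extension. So $F$ is real closed by Theorem~\ref{thm:fields}(b).

Let $i\in D$ be a root of $x^2+1$. The field $K=F(i)$ is algebraically closed, so
it contains every element of $D$ that commutes with $i$. For $d\in D$ write
\[
d=d_++d_-,\qquad d_\pm=\tfrac12(d\mp idi).
\]
Then $d_+$ commutes with $i$ and $d_-$ anticommutes with $i$. As $i$ is not
central, some $j\neq0$ anticommutes with $i$. Now $d_+\in K$ and
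$d_-j^{-1}\in K$ for all $d$, so $D=K\oplus Kj$. The element $j^2$ commutes with
$i$ and $j$, hence lies in $F$. It is not a square in $F$, since $j^2=t^2$ with
$t\in F$ would give $j=\pm t$. Thus $-j^2$ is a square in $F$, and after
rescaling $j$ we have $j^2=-1$.
\end{proof}

\section{The central-root obstruction}\label{sec:obstruction}

In this section $\dim_FD$ may be infinite.

\begin{proposition}[Central-root obstruction]\label{prop:obstruction}
Suppose that $D$ is noncommutative and that a nonconstant polynomial $p\in F[y]$
has no root in $D$. Then $R=D[x,y]$ has a maximal left ideal $M$ for which
$M\cap D[x]$ is not maximal in $D[x]$.
\end{proposition}

\begin{proof}
Choose $a,b\in D$ with $ab\neq ba$. The ring $R/Rp$ is the polynomial ring in $x$
over the nonzero ring $D[y]/D[y]p$, so the monic polynomial $x-a$ has no left
inverse in it. Hence $R(x-a)+Rp$ is contained in a maximal left ideal $I$ of $R$.
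The vector $v=1+I$ of the simple module $R/I$ satisfies
\[
v\ne0,\qquad xv=av,\qquad pv=0.
\]
By \eqref{eq:eval}, $Dv$ is a $D[x]$-submodule. Moreover $yv\notin Dv$, because
$yv=rv$ would make $r$ a root of $p$, by \eqref{eq:eval} applied to the variable
$y$. Therefore $w=(y+b)v$ is not in $Dv$. On the other hand,
\[
(x-a)w=y(x-a)v+bxv-abv=(ba-ab)v,
\]
and $ba-ab$ is invertible. So $0\neq Dv\subsetneq D[x]w$, and $D[x]w$ is not
simple. By \eqref{eq:criterion}, $M=\Ann_R(w)$ has the required property.
\end{proof}

\begin{remark}\label{rem:contraction}
The contraction can be written down. The vectors $yv$ and $bv$ are independent
over $D$, and $x(yv)=a(yv)$ and $x(bv)=(bab^{-1})(bv)$. By \eqref{eq:eval},
$M\cap D[x]$ consists of the polynomials having both $a$ and $bab^{-1}$ as right
roots.
\end{remark}

\section{Quaternion algebras over real closed fields}\label{sec:quaternion}

The following proposition is a form of the weak central Nullstellensatz, due to
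Alon and Paran \cite{AlonParan} for $F=\mathbb R$ and covered in general by
\cite{Aryapoor}. We prove it directly. Intersecting a maximal submodule with its
translates is a familiar device for finite normalizing extensions of rings;
compare \cite{FJ}.

\begin{proposition}\label{prop:positive}
If $F$ is real closed and $D=(-1,-1)_F$, then every simple module $S$ over
$R=D[x_1,\ldots,x_n]$ is one-dimensional over $D$.
\end{proposition}

\begin{proof}
Put $K=F(i)$ and $A=K[x_1,\ldots,x_n]$, so that $R=A+Aj$ and $Aj=jA$. As $S$ is
cyclic over $R$, it is finitely generated over $A$, and so it has a maximal
$A$-submodule $N$. Then $S/N\cong A/\mathfrak m$ for a maximal ideal
$\mathfrak m$ of $A$. By Theorem~\ref{thm:fields}, $K$ is algebraically closed
and $A/\mathfrak m\cong K$. Thus $N$ has codimension two in $S$ over $F$, and so
does $jN$, because $j$ acts as an $F$-linear bijection of $S$.

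The subspace $N\cap jN$ is stable under $A$, since $Aj=jA$, and under $j$, since
$j^2=-1$. It is therefore a proper $R$-submodule of $S$, that is, zero. Hence
$\dim_FS\le2+2=\dim_FD$.
\end{proof}

\begin{corollary}\label{cor:positive}
If $F$ is real closed, then $D=(-1,-1)_F$ is an \AS{} ring and is both right and
left algebraically closed.
\end{corollary}

\begin{proof}
For a nonzero vector $w$ of a simple $D[x_1,\ldots,x_n]$-module, the module
$D[x_1,\ldots,x_k]w$ is one-dimensional over $D$ by
Proposition~\ref{prop:positive}, hence simple. So $D$ is \AS{} by
\eqref{eq:criterion}.

A nonconstant $f\in D[x]$ lies in a maximal left ideal $I$ of $D[x]$. The vector
$v=1+I$ spans $D[x]/I$ over $D$, so $xv=rv$ for some $r\in D$, and $r$ is a right
root of $f$ by \eqref{eq:eval}. Finally, if $s$ is a right root of
$\sum\overline{a_m}\,x^m$, then $\overline s$ is a left root of $\sum a_mx^m$.
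\end{proof}

\section{Classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $D=F$, and let $M$ be a maximal ideal of $F[x_1,\ldots,x_n]$.
The image of $F[x_1,\ldots,x_k]$ modulo $M$ is a domain, of finite dimension over
$F$ by Theorem~\ref{thm:fields}(a). It is thus a field, so both (i) and (ii) hold.

Now let $D\neq F$, and consider two further conditions:
\begin{enumerate}[start=3]
\item all maximal left ideals of $D[x,y]$ contract to maximal left ideals of
$D[x]$;
\item each nonconstant polynomial over $F$ has a root in $D$.
\end{enumerate}
We have
\[
\text{(i)}\Longrightarrow\text{(iii)}\Longrightarrow\text{(iv)}
\Longrightarrow\text{(ii)}\Longrightarrow\text{(i)}
\]
by the definition, Proposition~\ref{prop:obstruction}, Theorem~\ref{thm:baer} and
Corollary~\ref{cor:positive}, in this order. Condition (ii) implies algebraic
closedness on both sides by Corollary~\ref{cor:positive}, and algebraic
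closedness on either side implies (iv). The last assertion of the theorem is the
contrapositive of (iii)$\Rightarrow$(ii).
\end{proof}

To illustrate the construction, we revisit the algebra of
\cite[Example~5.1]{Paran}.

\begin{example}[Constructible quaternions]
Let $D=(-1,-1)_F$, where $F$ is the field of real constructible numbers. The
cubic $p=y^3-2$ is irreducible over $F$, as $\sqrt[3]{2}$ is not constructible.
Since quaternions have degree at most two over $F$, it has no root in $D$. Apply
Proposition~\ref{prop:obstruction} with $a=i$ and $b=j$. By
Remark~\ref{rem:contraction}, the resulting maximal left ideal $M$ contracts to
the set of polynomials with right roots $i$ and $-i$. Hence
\[
M\cap D[x]=D[x](x^2+1)\subsetneq D[x](x-i).
\]
\end{example}

\section*{Acknowledgements}
\noindent\textbf{Declaration of AI use.} This note was written by an AI model,
starting from the text of \cite{Paran}.

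\end{document}
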